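\documentclass[12pt]{article}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{rem}[lemma]{Remark}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}

\newcommand\matP{{\mathbb{P}}}
\newcommand\matR{{\mathbb{R}}}
\newcommand\matZ{{\mathbb{Z}}}
\newcommand\calT{{\mathcal T}}
\newcommand{\eg}{\mathop{\rm eg}\nolimits}
\newcommand{\deffont}[1]{{\textit{\textbf{#1}}}}

\begin{document}

\title{Complexity of links and finite coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We use finite coverings to obtain superlinear lower bounds
in the complexity theory of $3$-manifolds and links. First, two
triangulations with at most $n$ tetrahedra of one closed irreducible
$3$-manifold can be $\frac1{400}n\log n$ Pachner moves apart, even if
one is minimal and the other is almost minimal. Second, a hyperbolic
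knot can be much simpler than its quotient by a rotation: for a
rotation of odd order $d$ the ratio of the complexities can tend to
$1/d$, and for growing $d$ the complexity of the quotient can be
quadratic in that of the knot. Closed hyperbolic manifolds and their
unbranched coverings show the same drop. It follows that there are
hyperbolic knots of complexity $c\to\infty$ whose symmetric
triangulations need at least a constant times $c^3$ tetrahedra.
\end{abstract}

\section*{Introduction}

The complexity of a closed $3$-manifold, due to Matveev~\cite{Ma}, and
its extension to links by Pervova and Petronio~\cite{PP}, measure the
size of the smallest triangulation. A classification based on small
triangulations is only practical if they are easy to compare and if
they reflect the geometry. This leads to the following questions:
\begin{itemize}
\item[(1)] Are two small triangulations of one manifold related by a
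number of local moves proportional to their size?
\item[(2)] Does the complexity of a hyperbolic manifold or knot
increase, as its volume does, on passing to a covering?
\item[(3)] Can a symmetry of a hyperbolic knot be realized on a
triangulation whose size is comparable to the complexity?
\end{itemize}
We answer all three in the negative:
\begin{itemize}
\item For every $\delta>0$ there are infinitely many closed
irreducible $M$ with a triangulation having
$n\leqslant(1+\delta)c(M)$ tetrahedra that is more than
$\frac1{400}n\log n$ Pachner moves away from a minimal triangulation
chosen in advance (Theorem~\ref{moves:thm});

\item There are a constant $C$ and hyperbolic knots $K_{d,j}\subset S^3$
such that $K_{d,j}$ has period $d$ with quotient $K_{1,dj}$, and
$$j-2\leqslant c(K_{d,j})\leqslant j+Cd$$
for all odd $d$ (Theorem~\ref{knots:thm}). So the quotient can be $d$
times as complex as the knot, and for $j=d$ it is quadratically more
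complex. Theorem~\ref{closed:thm} gives a closed, unbranched version;

\item For prime $d\geqslant5$ the knot $K_{d,d}$ has complexity at most
$(C+1)d$, while every triangulation invariant under its period has at
least $d^3-2d$ tetrahedra (Corollary~\ref{symmetric:cor}).
\end{itemize}

Concerning (1), exponential-type upper bounds for the $3$-sphere are
due to King~\cite{King} and Mijatovi\'c~\cite{Mij}, and Tillmann and
Tsvietkova~\cite{TT} proved an NP-hardness result for moving between
triangulations. A linear lower bound is obvious, since a move changes
the number of tetrahedra by at most $3$. We know of no earlier
superlinear one in dimension $3$. Our proof combines the encoding
method of Sleator, Tarjan and Thurston~\cite{STT} with a count of
coverings. Its two-dimensional counterpart is the lower bound of order
$g\log g$ for flips on a surface of genus $g$, proved by Disarlo and
Parlier~\cite{DP}.

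Concerning (2), lifting a spine shows that a $d$-fold covering
multiplies complexity by at most $d$. This inequality is the source of
lower bounds in~\cite{PP} and~\cite{JRT}. For the cyclic coverings
dual to a fibration of a hyperbolic manifold it is sharp up to a
factor depending on the genus, by Lackenby and Purcell~\cite{LP}.
Complexity does drop under coverings of lens spaces, and it was known
that volume and complexity do not order hyperbolic manifolds in the
same way~\cite[Section~5.3]{Mar}. Our lower bound for knots follows the
strategy of Jaco, Rubinstein, Spreer and Tillmann~\cite{JRST}, who
estimate the complexity of closed Dehn fillings through one-sided
surfaces, in the spirit of Bredon and Wood~\cite{BW}. Our closed
examples use their estimate directly. For knots we need a different
argument, because they rely on the finiteness of boundary slopes,
which fails when there are several cusps.

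The results have two limitations. In the first theorem the manifold
varies and is Seifert fibred, and we obtain nothing for a fixed
manifold or for hyperbolic ones. And we do not prove that the
exponents $2$ and $3$ in the other results are the largest possible.

\section{Triangulations and spanning surfaces}

This section fixes the terminology and proves the inequality behind
our lower bounds for knots.

\paragraph{Complexity}
All $3$-manifolds are connected and orientable, while surfaces may be
non-orientable. A \deffont{triangulation} of a compact manifold $M$
expresses it as finitely many tetrahedra with some faces glued in
pairs by simplicial maps. It is a triangulation of the pair $(M,L)$ if
the link $L$ is a union of edges. Complexity is defined through simple
spines, but we only use the following facts:
\begin{itemize}
\item If $M$ is closed, irreducible and not $S^3$, $\matP^3$ or
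$L(3,1)$, then $c(M)$ is the least number of tetrahedra in a
triangulation of $M$ \cite{Ma};
\item If $K\subset S^3$ is a non-trivial prime knot, for instance a
hyperbolic one, then $c(K)$ is the least number of tetrahedra in a
triangulation of $(S^3,K)$ \cite[Section~1]{PP}.
\end{itemize}

\paragraph{Euler genus}
The \deffont{Euler genus} of a compact connected surface $G$ with $q$
boundary circles is
$$\eg(G)=2-\chi(G)-q\geqslant0.$$
It is unchanged by capping a boundary circle with a disc, and it does
not increase on passing to a connected subsurface. The next result is
a relative form of the $\matZ/2$-norm inequality used in~\cite{JRST}.

\begin{prop}\label{spanning:prop}
If $(S^3,K)$ has a triangulation with $n$ tetrahedra, then the knot
$K$ bounds a connected embedded surface $F$ with $2\eg(F)\leqslant n+2$.
\end{prop}

\begin{proof}
Take a cellular $2$-chain $z$ modulo $2$ with $\partial z=K$, and a
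rooted spanning tree of the dual graph. Visit the tetrahedra other
than the root in order of increasing distance from it. Whenever the
triangle joining a tetrahedron to its parent belongs to $z$, add the
boundary of that tetrahedron to $z$. At the end $z$ contains none of
the $n-1$ triangles dual to the tree. There are $2n$ triangles in all,
so $z$ has at most $n+1$.

The number of sheets of $z$ along an edge is odd if the edge is in $K$
and even otherwise. Match the sheets in consecutive pairs, leaving one
unmatched along each edge of $K$, and push each pair off the edge. The
result meets a small sphere about a vertex in disjoint circles,
together with one arc if the vertex is on $K$. Cone the arc to the
vertex, and cap the circles by disjoint discs inside the sphere and
close to it. This embeds the abstract surface obtained by gluing the
triangles of $z$ according to the matching, and its boundary is $K$.

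Let $F$ be the component containing $K$, with $f\leqslant n+1$
triangles, $e\geqslant1$ boundary edges and $v\geqslant e$ vertices.
Then
$$\chi(F)=v-\frac{3f+e}2+f\geqslant\frac{e-f}2\geqslant-\frac n2,$$
and $\eg(F)=1-\chi(F)$.
\end{proof}

\section{Complexity \emph{vs.} the number of moves}

Here we compare two counts: that of the triangulations reachable in a
given number of moves, and that of the lifts of a minimal
triangulation. Triangulations are considered up to combinatorial
isomorphism, and logarithms are natural.

\paragraph{Pachner moves}
For $i=1,2,3,4$ let $B_i$ be the ball formed by $i$ facets of a
$4$-simplex. An \deffont{occurrence} of $B_i$ in a triangulation maps
its tetrahedra simplicially onto $i$ distinct tetrahedra, respecting
the gluings in the interior of $B_i$. The corresponding
\deffont{Pachner move} replaces them by the other $5-i$ facets. Any two
triangulations of a closed $3$-manifold are related by these
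moves~\cite{Pa}. The following is the argument of~\cite{STT} in our
setting.

\begin{lemma}\label{encoding:lem}
From a triangulation with at most $n$ tetrahedra one can reach at most
$241^{\,n+4R}$ triangulations by at most $R$ Pachner moves.
\end{lemma}

\begin{proof}
Number the tetrahedra, and order the vertices of each, both in the
initial triangulation and in the model of each move. A tetrahedron
created by a move then also has ordered vertices.

Given a sequence of moves, attach a label to each tetrahedron $\tau$
that appears in it. If $\tau$ is never removed, the label is $*$.
Otherwise it records the index $i$ of the move removing $\tau$, the
tetrahedron of $B_i$ mapped onto $\tau$, and the bijection between
their vertices. There are $1+24\cdot(1+2+3+4)=241$ labels.

Call an occurrence of some $B_i$ in the current triangulation
\emph{ready} if it agrees with the labels of all its tetrahedra. The
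next move of the sequence is ready. Conversely, take a ready
occurrence and consider the first move of the sequence that removes
one of its tetrahedra, say $\tau$. Until then these tetrahedra, and
the gluings between them, are untouched. By the label of $\tau$, the
move is given by an occurrence of the same $B_i$ that agrees with the
ready one on one tetrahedron. Since $B_i$ is connected through its
interior triangles, the two occurrences coincide. The moves preceding
this one involve other tetrahedra, so they commute with it. Hence any
ready move can be performed first, without changing the labels or the
final result.

We may therefore always perform the ready move containing the
tetrahedron of lowest number, and give the next free numbers to the
new tetrahedra. With this rule the final triangulation is determined
by the list of labels, in the order of the numbering. The list has
length at most $n+4R$, and shorter lists can be padded with $*$.
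\end{proof}

\paragraph{Lifts of one triangulation}
Let $\Sigma_g$ be the closed orientable surface of genus
$g\geqslant2$, and set $M_g=\Sigma_g\times S^1$.

\begin{lemma}\label{product:lem}
$2g\leqslant c(M_g)\leqslant 18(g-1)$.
\end{lemma}

\begin{proof}
The dual graph of a triangulation with $n$ tetrahedra has first Betti
number $n+1$ and carries $H_1(M_g)=\matZ^{2g+1}$, whence the lower
bound. For the upper one, take the usual $4g$-gon with oriented sides
and a corner at which both sides point outwards. Draw the diagonals
from this corner, oriented away from it. We get $4g-2$ triangles with
compatibly ordered vertices. The standard subdivision of each prism in
$3$ tetrahedra gives $12g-6\leqslant18(g-1)$ tetrahedra.
\end{proof}

\begin{prop}\label{lifts:prop}
Let $\calT$ be a triangulation of $M_h$ with $t$ tetrahedra, and let
$g=1+r(h-1)$. Then $M_g$ has at least $(r!)^{h-1}/(24rt)$
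triangulations with $rt$ tetrahedra.
\end{prop}

\begin{proof}
The group $\pi_1(\Sigma_h)$ maps onto a free group of rank $h$. Let
the first free generator act on $\{1,\ldots,r\}$ as a fixed $r$-cycle,
and the others as arbitrary permutations. The $(r!)^{h-1}$ choices
give distinct stabilizers of $1$, because only the identity fixes $1$
and commutes with the cycle. Multiplying by $S^1$, we get that many
distinct pointed $r$-fold coverings of $M_h$. All have total space
$M_g$, and we lift $\calT$ to each.

Place the base point inside a tetrahedron $\tau$ of $\calT$. For a
fixed triangulation $\calT'$ with $rt$ tetrahedra, a pointed
simplicial covering $\calT'\to\calT$ is determined by the tetrahedron
containing the base point and by its map onto $\tau$. So $\calT'$
arises from at most $24rt$ of our coverings.
\end{proof}

\begin{thm}\label{moves:thm}
For every $\delta>0$ there are infinitely many $g$ with the following
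property. Given any minimal triangulation $\calT_0$ of $M_g$, there is
a triangulation of $M_g$ with $n\leqslant(1+\delta)\,c(M_g)$
tetrahedra that cannot be obtained from $\calT_0$ by
$\frac1{400}\,n\log n$ or fewer Pachner moves.
\end{thm}

\begin{proof}
By Lemma~\ref{product:lem} the number
$a=\inf_{g\geqslant2}c(M_g)/(g-1)$ is positive. Fix $h$ such that
$t=c(M_h)$ is at most $(1+\delta)a(h-1)$. For $g=1+r(h-1)$ and $n=rt$
we have
$$c(M_g)\leqslant n\leqslant(1+\delta)a(g-1)\leqslant(1+\delta)\,c(M_g).$$
Let $r\to\infty$. Since $r(h-1)\geqslant n/18$,
Proposition~\ref{lifts:prop} provides at least
$$\exp\Big(\big(\tfrac1{18}-o(1)\big)\,n\log n\Big)$$
triangulations of $M_g$ with $n$ tetrahedra. By
Lemma~\ref{encoding:lem}, at most
$$\exp\Big(\big(\tfrac{\log241}{100}+o(1)\big)\,n\log n\Big)$$
are within $\frac1{400}n\log n$ moves of $\calT_0$. Finally
$\log241<5.49<100/18$.
\end{proof}

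\begin{rem}
\emph{With another constant, the proof works for any finite list of
moves, each replacing a fixed triangulated ball by another with the
same boundary. So no such calculus has a linear bound.}
\end{rem}

\section{One-sided surfaces in cusped manifolds}

The two results of this section show that a surface must have large
Euler genus if it meets a cusp an odd number of times in a highly
twisted slope. Throughout, $N$ is compact and its interior is
hyperbolic of finite volume, with fixed disjoint horoball cusps. The
length of a slope $s$ on the corresponding horotorus is denoted by
$|s|$, and the geometric intersection number of two slopes by
$\Delta(s,s')$.

\paragraph{Boundary length}
Let $G\subset N$ be connected and properly embedded, with non-empty
boundary consisting of curves that are non-trivial in $\partial N$. We
call $G$ \deffont{reduced} if it has no embedded compressing or
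boundary-compressing disc. For one-sided surfaces this is weaker than
$\pi_1$-injectivity, so we use the combinatorial area of Casson and
Lackenby~\cite{La} instead of pleated surfaces.

\begin{prop}\label{length:prop}
Given $N_0$ as above, there is $\varepsilon>0$ such that for every
finite covering $N$ of $N_0$, with the lifted cusps, and every reduced
$G\subset N$, one has
$$-\chi(G)\geqslant\varepsilon\sum_{s\subset\partial G}|s|,$$
the sum being over the boundary curves.
\end{prop}

\begin{proof}
Decompose $N_0$ into finitely many convex ideal polyhedra~\cite{EP},
truncate them, and lift them to $N$. Isotope $G$ into normal form. The
usual procedure only involves embedded discs, so it applies whether
$G$ is one-sided or two-sided. A normal disc with $b$ arcs on
$\partial N$, crossing edges of exterior dihedral angles
$\theta_1,\ldots,\theta_k$, is given the area
$\sum\theta_i+\pi b-2\pi$. We use the following standard facts, see
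\cite[Section~2]{FG} and~\cite{La}:
\begin{itemize}
\item Each polyhedron has finitely many types of normal discs;
\item Their areas are non-negative, and vanish only for vertex links,
which have $b=0$, and for bigons surrounding an edge;
\item The areas of the discs of $G$ add up to $-2\pi\chi(G)$.
\end{itemize}
Hence $-\chi(G)\geqslant\varepsilon_1b'$, where $b'$ counts the arcs
of $\partial G$ that do not belong to such bigons, and
$\varepsilon_1>0$ depends only on $N_0$.

Let $D$ be the largest valence of an edge. Consecutive bigons along a
curve of $\partial G$ surround the same edge, so their arcs turn
around one vertex of the cellularization of $\partial N$. After a full
turn the curve would close up and be trivial. So among any $D$
consecutive arcs at least one is counted by $b'$, and $\partial G$ has
at most $Db'$ arcs. The polygons of $\partial N$ have diameter bounded
in terms of $N_0$, so $\sum|s|$ is at most a constant times $b'$.
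\end{proof}

\paragraph{Change of slope under compression}

\begin{prop}\label{drift:prop}
Let $G\subset N$ be connected and properly embedded, with non-trivial
boundary curves. Suppose that an odd number of them, of slope $s_0$,
lie on the torus $T\subset\partial N$. Then there are a reduced
surface $G'$ and slopes $s_1,\ldots,s_r$ on $T$, with $r\geqslant0$,
such that:
\begin{itemize}
\item On each torus, $G'$ has no more boundary curves than $G$;
\item On $T$ it has an odd number of them, of slope $s_r$;
\item $\Delta(s_{i-1},s_i)=2$ for all $i$, and $\eg(G')+r\leqslant\eg(G)$.
\end{itemize}
\end{prop}

\begin{proof}
If $G$ is not reduced, compress or boundary-compress it, cap off any
trivial boundary curve, and keep a component having an odd number of
curves on $T$. This strictly increases $\chi$, so the process stops.
It never increases $\eg$.

A compression does not alter the boundary. The disc of a boundary
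compression meets a torus in an arc $\beta$, contained in one of the
annuli cut out by $\partial G$. There are three cases:
\begin{itemize}
\item $\beta$ is inessential in its annulus. Then one curve splits
into a trivial curve and a parallel copy of itself;
\item $\beta$ joins two different curves. Then they merge into a
trivial curve, and the others are unaffected;
\item The torus contains a single curve and $\beta$ joins its two
sides. Then the curve is replaced by a single curve, with
intersection number $2$ with the old one. The surface stays connected,
with as many boundary curves as before, and $\chi$ grows by $1$. So
$\eg$ drops by $1$.
\end{itemize}
In each case the number of non-trivial curves keeps its parity and
does not grow, so the required component exists. The slope on $T$
changes only in the third case.
\end{proof}

\section{Complexity \emph{vs.} coverings}

We now construct the knots announced in the introduction. The
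mechanism is that a covering which unwraps a curve $d$ times turns
$dj$ Dehn twists along it into $j$ twists along its lift.

\paragraph{Triangulating the filled covering}
Let $W$ be a compact manifold bounded by one or two tori, containing a
possibly empty link $J$. On each torus fix a basis $\lambda,\mu$ of
the homology. Let $W_d\to W$ be a $d$-fold covering in which the
preimage of each torus is a single torus, corresponding to the
subgroup $\langle d\lambda,\mu\rangle$. Let $J_d$ be the preimage of
$J$.

\begin{prop}\label{upper:prop}
Fill one torus of $W_d$ along $\mu+j(d\lambda)$, with $j\geqslant1$,
and the other one, if present, along $d\lambda$. The resulting pair,
with link $J_d$, has a triangulation with at most $j+Cd$ tetrahedra,
where $C$ does not depend on $d$ or $j$. The cores of the fillings lie
in its $1$-skeleton.
\end{prop}

\begin{proof}
Fix a triangulation of $(W,J)$, with $n_0$ tetrahedra, that divides
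each boundary torus into two triangles with edges $\lambda$, $\mu$,
$\lambda+\mu$. Fix also a triangulation of a solid torus and its core,
with $n_1$ tetrahedra, having two boundary triangles and a boundary
edge that is a meridian. These exist because the boundary of any
triangulation can be changed at will by attaching tetrahedra that
perform two-dimensional Pachner moves.

In the lift to $W_d$, each boundary torus is a cyclic row of $d$
annuli with core $\mu$, each made of two triangles. Take a polygon $P$
with ordered vertices $v_0,\ldots,v_d$, divided into $d-1$ triangles,
and give $P\times S^1$ the standard triangulation with $3(d-1)$
tetrahedra. Glue the annuli $[v_{i-1},v_i]\times S^1$ to the row. (For
$d=1$ do nothing.) This adds a collar pinched along one curve, so the
manifold is unchanged. The new boundary torus is the image of
$[v_0,v_d]\times S^1$. It has two triangles, with edges $d\lambda$,
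$\mu$, $\mu+d\lambda$.

Layering a tetrahedron changes the edges $d\lambda$,
$\mu+(i-1)d\lambda$, $\mu+id\lambda$ into $d\lambda$, $\mu+id\lambda$,
$\mu+(i+1)d\lambda$. After at most $j$ layerings on the first torus,
each filling slope is an edge, and we attach the solid tori. The total
is at most $dn_0+6(d-1)+j+2n_1$.
\end{proof}

\paragraph{The knots}
Let $N_0$ be the exterior of the alternating chain link with three
components, which is hyperbolic (see~\cite{MP}). Any two components
form a Hopf link. So $N_0$ is the exterior of a knot $J_0$ in
$T^2\times[0,1]$ whose homology class is primitive. Write
$T^2=\matR^2/\matZ^2$ so that this class is $(1,0)$. Fix cusps for
$N_0$ and take $\varepsilon$ from Proposition~\ref{length:prop}.

For an odd integer $m$ set $\lambda=(0,m)$ and $\mu=(m,1)$. The vector
$x\lambda+y\mu=(my,mx+y)$ has a coordinate of absolute value at least
$(m-1)\max\{|x|,|y|\}$. We can therefore fix $m$ so large that, in the
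horospherical metrics of both $T^2\times\{0\}$ and $T^2\times\{1\}$,
\begin{equation}\label{long:eq}
|x\lambda+y\mu|\geqslant\max\{7,1/\varepsilon\}\cdot\max\{|x|,|y|\}
\qquad\text{for all }x,y\in\matZ.
\end{equation}

For $d\geqslant1$ put
$$W_d=\big(\matR^2/\langle d\lambda,\mu\rangle\big)\times[0,1],$$
with boundary tori $T_0$ and $T_1$. This covers $T^2\times[0,1]$ with
degree $dm^2$. The smallest positive multiple of $(1,0)$ in
$\langle d\lambda,\mu\rangle$ is
\begin{equation}\label{class:eq}
(dm^2,0)=dm\,\mu-d\lambda.
\end{equation}
Hence the preimage $J_d$ of $J_0$ is a knot, with homology
class~(\ref{class:eq}). Its exterior $N_d$ is a finite covering of
$N_0$.

For $j\geqslant1$ attach to $W_d$ a solid torus $V_0$ along $T_0$, with
meridian $d\lambda$, and a solid torus $V_1$ along $T_1$, with meridian
$\mu+j(d\lambda)$. The two meridians form a basis of the lattice, so
the result is $S^3$. We denote by $K_{d,j}$ the knot $J_d$ in this
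sphere.

\begin{thm}\label{knots:thm}
There is a constant $C$ such that, for all $d,j\geqslant1$:
\begin{enumerate}
\item $K_{d,j}$ is hyperbolic;
\item $K_{d,j}$ is invariant under a rotation of $S^3$ of order $d$
with axis disjoint from it. For $e$ dividing $d$, its quotient by the
subgroup of order $e$ is $K_{d/e,\,ej}$;
\item $c(K_{d,j})\leqslant j+Cd$;
\item If $d$ is odd then $c(K_{d,j})\geqslant j-2$.
\end{enumerate}
\end{thm}

\begin{proof}
By~(\ref{long:eq}) both filling slopes of $N_d$ are longer than
$2\pi$. The $2\pi$-theorem of Gromov and Thurston~\cite{BH} gives the
complement of $K_{d,j}$ a complete negatively curved metric of finite
volume. So $K_{d,j}$ is not trivial, a torus knot or a satellite, and
it is hyperbolic by~\cite{Th}.

Translation by $\lambda$ has order $d$ on $W_d$ and preserves $J_d$.
It moves $T_0$ in the meridional direction, so it extends to a
rotation of $V_0$ about its core. It moves $T_1$ in a longitudinal
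direction, so it extends freely to $V_1$. The quotient of $W_d$ by the
subgroup of order $e$ is $W_{d/e}$, and the quotient solid tori have
meridians $\frac de\lambda$ and $\mu+ej\big(\frac de\lambda\big)$. This
proves item~2. Item~3 is Proposition~\ref{upper:prop} for
$(W,J)=(W_1,J_1)$.

For item~4, take from Proposition~\ref{spanning:prop} a connected
surface $F$ bounded by $K_{d,j}$ with
$2\eg(F)\leqslant c(K_{d,j})+2$. Make it transverse to the cores of
$V_0$ and $V_1$, and isotope it so that it meets these solid tori in
meridian discs. Then $G=F\cap N_d$ is connected and $\eg(G)=\eg(F)$.
By~(\ref{class:eq}) the linking number of $K_{d,j}$ with the core of
$V_1$ is $\pm dm$, which is odd. So $G$ has an odd number of boundary
curves on $T_1$, of slope $s_0=\mu+j(d\lambda)$. Apply
Proposition~\ref{drift:prop}, and write $s_i=x_i(d\lambda)+y_i\mu$.

\medskip

\noindent\textsc{Claim:} $j\leqslant|x_r|+2r$. Primitive vectors with
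even determinant are congruent modulo $2$. Since $y_0=1$, every $y_i$
is odd, and in particular non-zero. Therefore
$$\left|\frac{x_i}{y_i}-\frac{x_{i-1}}{y_{i-1}}\right|
=\frac2{|y_iy_{i-1}|}\leqslant2.$$
The claim follows from $x_0/y_0=j$ and $|x_r/y_r|\leqslant|x_r|$.

\medskip

\noindent\textsc{Claim:} $|x_r|\leqslant\eg(G')$. Let $q_0$ and
$q_1\geqslant1$ be the numbers of boundary curves of $G'$ on $T_0$ and
$T_1$. There is at most one on the third torus. By~(\ref{long:eq}),
each curve on $T_0$ has length at least $1/\varepsilon$, and
$\varepsilon|s_r|\geqslant\max\{1,|x_r|\}$.
Proposition~\ref{length:prop} gives
$-\chi(G')\geqslant q_0+q_1\varepsilon|s_r|$, so
$$\eg(G')\geqslant1-\chi(G')-q_0-q_1
\geqslant1+q_1\big(\varepsilon|s_r|-1\big)
\geqslant\varepsilon|s_r|\geqslant|x_r|.$$

\medskip

Together the claims give
$$j\leqslant\eg(G')+2r\leqslant2\big(\eg(G')+r\big)\leqslant2\eg(F)
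\leqslant c(K_{d,j})+2.\qedhere$$
\end{proof}

\begin{cor}\label{ratio:cor}
\begin{enumerate}
\item For fixed odd $d$, the ratio of $c(K_{d,j})$ to the complexity
of its quotient $K_{1,dj}$ tends to $1/d$ as $j\to\infty$. For even
$d$ its upper limit is at most $1/d$.
\item For odd $d$ one has $d-2\leqslant c(K_{d,d})\leqslant(C+1)d$,
while the quotient of $K_{d,d}$ has complexity at least $d^2-2$.
\item There are arbitrarily long sequences of hyperbolic knots of
strictly decreasing complexity, each of which is the quotient of the
next by a rotation of order $3$.
\end{enumerate}
\end{cor}

\begin{proof}
The first two items are read off Theorem~\ref{knots:thm}. For the
third take $K_{3^i,\,3^{k-i}j}$ for $i=0,\ldots,k$, with $j$ large
compared to $3^k$.
\end{proof}

\paragraph{Symmetric triangulations}
Let $c^{\rm sym}(K_{d,j})$ be the least number of tetrahedra in a
triangulation of $(S^3,K_{d,j})$ on which the rotation of
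Theorem~\ref{knots:thm} acts simplicially.

\begin{cor}\label{symmetric:cor}
If $d\geqslant5$ is prime, then
$$d(dj-2)\leqslant c^{\rm sym}(K_{d,j})\leqslant d(dj+C).$$
In particular $c^{\rm sym}(K_{d,j})/c(K_{d,j})\to d^2$ as
$j\to\infty$. As $d$ runs over the primes, $c^{\rm sym}(K_{d,d})$ lies
between two positive constant multiples of $c(K_{d,d})^3$.
\end{cor}

\begin{proof}
A non-trivial power of the rotation has prime order at least $5$, so
if it preserves a simplex it fixes it pointwise. Its fixed set is a
circle, so the group acts freely on tetrahedra and on triangles, and
it reverses no edge. An invariant triangulation with $n$ tetrahedra
therefore descends to one of $(S^3,K_{1,dj})$ with $n/d$ tetrahedra,
whence $n/d\geqslant dj-2$. Conversely, the triangulation of
$(S^3,K_{1,dj})$ given by Proposition~\ref{upper:prop} contains the
axis in its $1$-skeleton, so it lifts. The last assertions follow from
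Theorem~\ref{knots:thm}.
\end{proof}

\paragraph{Closed manifolds}
Let $M(k)$ be the result of $k$-surgery on the figure-eight knot. It
is hyperbolic for $k\geqslant5$, and $H_1(M(k))=\matZ/k$. By
\cite{JRST} there is a constant $C'$ such that
$c(M(k))\geqslant k-C'$ for all large even $k$.

\begin{thm}\label{closed:thm}
For every $d\geqslant2$ there are $d$-fold cyclic coverings
$\widetilde M_i\to M_i$ of closed hyperbolic $3$-manifolds with
$\limsup c(\widetilde M_i)/c(M_i)\leqslant1/d$. There are also cyclic
coverings of closed hyperbolic $3$-manifolds with
$c(\widetilde M_i)\to\infty$ and
$c(M_i)\geqslant\kappa\,c(\widetilde M_i)^2$ for a constant $\kappa>0$.
\end{thm}

\begin{proof}
Apply Proposition~\ref{upper:prop} to the exterior $W$ of the
figure-eight knot and its $d$-fold cyclic covering, with $J=\emptyset$.
The class $\lambda$ that gets unwrapped is now the meridian, and $\mu$
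is the preferred longitude. The slope $\mu+dj\lambda$ lifts to $W_d$,
and filling along the lift gives the $d$-fold cyclic unbranched
covering $\widetilde M$ of $M(dj)$. Thus, for large even $dj$,
$$c(\widetilde M)\leqslant j+Cd,\qquad c(M(dj))\geqslant dj-C'.$$
For the first assertion fix $d$ and let $j\to\infty$ through even
values. For the second let $j=d\to\infty$ through even values. In this
case the volume of $\widetilde M$ tends to infinity, and so does its
complexity.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BH} S.~A.~Bleiler, C.~D.~Hodgson,
\emph{Spherical space forms and Dehn filling},
Topology \textbf{35} (1996), 809--833.

\bibitem{BW} G.~E.~Bredon, J.~W.~Wood,
\emph{Non-orientable surfaces in orientable $3$-manifolds},
Invent. Math. \textbf{7} (1969), 83--110.

\bibitem{DP} V.~Disarlo, H.~Parlier,
\emph{The geometry of flip graphs and mapping class groups},
Trans. Amer. Math. Soc. \textbf{372} (2019), 3809--3844.

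\bibitem{EP} D.~B.~A.~Epstein, R.~C.~Penner,
\emph{Euclidean decompositions of noncompact hyperbolic manifolds},
J. Differential Geom. \textbf{27} (1988), 67--80.

\bibitem{FG} D.~Futer, F.~Gu\'eritaud,
\emph{Angled decompositions of arborescent link complements},
Proc. London Math. Soc. \textbf{98} (2009), 325--364.

\bibitem{JRST} W.~Jaco, J.~H.~Rubinstein, J.~Spreer, S.~Tillmann,
\emph{Complexity of $3$-manifolds obtained by Dehn filling},
arXiv:2207.12066.

\bibitem{JRT} W.~Jaco, J.~H.~Rubinstein, S.~Tillmann,
\emph{Coverings and minimal triangulations of $3$-manifolds},
Algebr. Geom. Topol. \textbf{11} (2011), 1257--1265.

\bibitem{King} S.~A.~King,
\emph{How to make a triangulation of $S^3$ polytopal},
Trans. Amer. Math. Soc. \textbf{356} (2004), 4519--4542.

\bibitem{La} M.~Lackenby,
\emph{Word hyperbolic Dehn surgery},
Invent. Math. \textbf{140} (2000), 243--282.

\bibitem{LP} M.~Lackenby, J.~S.~Purcell,
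\emph{The triangulation complexity of fibred $3$-manifolds},
arXiv:1910.10914.

\bibitem{Mar} B.~Martelli,
\emph{Complexity of $3$-manifolds}, arXiv:math/0405250.

\bibitem{MP} B.~Martelli, C.~Petronio,
\emph{Dehn filling of the ``magic'' $3$-manifold},
Comm. Anal. Geom. \textbf{14} (2006), 969--1026.

\bibitem{Ma} S.~V.~Matveev,
\emph{Complexity theory of three-dimensional manifolds},
Acta Appl. Math. \textbf{19} (1990), 101--130.

\bibitem{Mij} A.~Mijatovi\'c,
\emph{Simplifying triangulations of $S^3$},
Pacific J. Math. \textbf{208} (2003), 291--324.

\bibitem{Pa} U.~Pachner,
\emph{P.L. homeomorphic manifolds are equivalent by elementary shellings},
European J. Combin. \textbf{12} (1991), 129--145.

\bibitem{PP} E.~Pervova, C.~Petronio,
\emph{Complexity of links in $3$-manifolds}, arXiv:0810.1221.

\bibitem{STT} D.~D.~Sleator, R.~E.~Tarjan, W.~P.~Thurston,
\emph{Short encodings of evolving structures},
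SIAM J. Discrete Math. \textbf{5} (1992), 428--450.

\bibitem{Th} W.~P.~Thurston,
\emph{Three-dimensional manifolds, Kleinian groups and hyperbolic geometry},
Bull. Amer. Math. Soc. \textbf{6} (1982), 357--381.

\bibitem{TT} S.~Tillmann, A.~Tsvietkova,
\emph{Moving between $3$-manifold triangulations is NP-hard},
arXiv:2606.14413.

\end{thebibliography}

\end{document}
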